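\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Orb}{Orb}

\title[Invariant subsets in Fr\'echet spaces]{A short proof of Menet's theorem on invariant subsets in Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menet gave conditions on a Schauder basis of a Fr\'echet space which guarantee that the space supports a continuous operator without non-trivial closed invariant subset. We give a short proof of this theorem, in which the Read-type induction is replaced by one perturbation of a nilpotent Jordan block and the Baire category theorem. The proof works under a weaker assumption. As a consequence, it also applies to power series spaces of finite type, such as $H(\mathbb D)$, and answers a question of Menet.
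\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,(p_k)_{k\ge1})$ is a Fr\'echet space over $\K=\mathbb R$ or $\C$, given together with seminorms $p_1\le p_2\le\cdots$ defining its topology, and $L(X)$ is the algebra of its continuous operators.

\begin{definition}
A vector $x\in X$ is \emph{hypercyclic} for $T\in L(X)$ if its orbit $\Orb(x,T)=\{T^nx:n\ge0\}$ is dense, and \emph{cyclic} if the span of its orbit is dense. The space $X$ has the \emph{Invariant Subset Property} if each $T\in L(X)$ leaves invariant some non-empty closed set other than $\{0\}$ and $X$.
\end{definition}

This property fails exactly when there is an operator on $X$ for which all non-zero vectors are hypercyclic.

On Banach spaces, the first operators for which all non-zero vectors are cyclic are due to Enflo~\cite{Enflo} and Read~\cite{Read1}. Read~\cite{Read2} then showed that $\ell_1$ fails the Invariant Subset Property, and Grivaux and Roginskaya~\cite{GR2} extended his method to many non-reflexive spaces. Counterexamples on Hilbert space have been found very recently, for subspaces in~\cite{Claude} (see also~\cite{Tao}) and for subsets by Badea, Calderaro, Noor and Viana Reis~\cite{BCNR}.

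Outside the normable setting, Atzmon~\cite{Atzmon} constructed an operator without non-trivial closed invariant subspace on a nuclear Fr\'echet space. Goli\'nski did the same on several classical spaces~\cite{Gol1}, and proved that the space $s$ of rapidly decreasing sequences fails the Invariant Subset Property~\cite{Gol2}. The main theorem of Menet's paper \cite[Theorem~3.3]{Menet} is a general criterion for this failure in a space with a Schauder basis $(e_n)$, involving only the numbers $p_k(e_n)$. It applies to $H(\C)$, and it underlies the negative results of~\cite{Menet} on the hereditary version of the property. Its proof is a Read-type construction with two kinds of working intervals, in which the basis is rescaled and reordered by induction so as to satisfy sixteen families of inequalities.

Our purpose is to prove this criterion without such an induction. We put a complete metric on a set of operators and work in the closure of the finite nilpotent Jordan blocks. The only construction is Lemma~\ref{key}: any block $A$ is close to a block $B$ having a power $B^a$ which has square zero and approximates a prescribed matrix $R$ commuting with $A$. We use this lemma twice. Taking for $R$ a polynomial in $A$, we find that for a typical operator every cyclic vector is hypercyclic. Taking for $R$ the identity matrix, we find that for a typical operator every non-zero vector is cyclic. The only outside results needed are the theorems of Baire and of Banach--Steinhaus.

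Several ingredients come from earlier work. The vectors $w_i$ and $g_i$ in Lemma~\ref{key} correspond to one lay-off interval and one working interval of Read. The compactness argument producing finitely many polynomials in Lemma~\ref{cyclic} also goes back to Read, and is used in \cite{Gol2,Menet}. The use of two inequivalent seminorms to dispense with any $\ell_1$-structure is Menet's. The passage from cyclic to hypercyclic vectors by approximating polynomials in $T$ with powers of $T$ comes from~\cite{Read2} and was isolated in~\cite{GR1}. Limits of finite Jordan blocks are used in \cite{Claude,Tao,BCNR}, and Lemma~\ref{key} is a counterpart of the ``conversion step'' of~\cite{BCNR}. Typical operators in the sense of Baire are studied in \cite{EM,GMM}. What we add is a metric for which the counterexamples are typical, and the observation that in the present setting the conversion step already gives cyclicity, so that no second construction is required.

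In Section~\ref{Sec2} we state the result that we prove, and deduce from it Menet's theorem and a positive answer to \cite[Problem~1]{Menet}. The proof is given in Section~\ref{Sec3}, and Section~\ref{Sec4} comments on the assumptions.

\section{Fr\'echet spaces without the Invariant Subset Property}\label{Sec2}

\subsection{Ladders and Menet's criterion}

Let $(e_n)_{n\ge0}$ be a Schauder basis of $X$ with $p_1(e_n)>0$ for every $n$. We need finite sequences which begin with small vectors, end with large vectors, and grow slowly in between.

\begin{definition}\label{ladder}
Let $N,M\ge1$ and $\varepsilon>0$. An \emph{$(N,M,\varepsilon)$-ladder} is a sequence $(w_1,\dots,w_L)$, with $L\ge M$, of non-zero multiples of distinct basis vectors such that
\begin{enumerate}[(a)]
\item $p_N(w_i)\le\varepsilon$ and $p_{N+1}(w_i)\ge1/\varepsilon$ for $i\le M$;
\item $p_1(w_i)\ge1/\varepsilon$ for $i>L-M$;
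\item $\displaystyle\sum_{i=1}^{L-r}\frac{p_k(w_{i+r})}{p_{k+1}(w_i)}\le\varepsilon$ for $1\le k,r\le M$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a Fr\'echet space with a Schauder basis $(e_n)_{n\ge0}$ such that $p_1(e_n)>0$ for every $n$. Assume that for all $N,M,n_0\ge1$ and $\varepsilon>0$, there is an $(N,M,\varepsilon)$-ladder in $\spa\{e_n:n>n_0\}$. Then there is $T\in L(X)$ for which every non-zero vector is hypercyclic.
\end{theorem}

We postpone the proof to Section~\ref{Sec3} and first check that Menet's criterion is a special case. We state it with a single index: the vector $\alpha_{j,m}e_{n_{j,m}}$ of~\cite{Menet} is our $w_{(j-1)M+m}$.

\begin{theorem}[{Menet \cite[Theorem~3.3]{Menet}}]\label{menet}
Let $X$ be a Fr\'echet space with a Schauder basis $(e_n)_{n\ge0}$ such that $p_1(e_n)>0$ for every $n$. Assume that for all $\varepsilon>0$, $C,M,n_0\ge1$ and $K\ge J\ge2$, there are non-zero multiples $w_1,\dots,w_{JM}$ of distinct vectors $e_n$, $n>n_0$, such that
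\begin{enumerate}[(1)]
\item $p_{J-1}(w_i)\le\varepsilon$ for $i\le M$;
\item $p_1(w_i)\ge1/\varepsilon$ for $i>(J-1)M$;
\item $Cp_k(w_{i+r})\le p_{k+1}(w_i)$ for $k<K$, $1\le r\le M$ and $i\le JM-r$.
\end{enumerate}
Then $X$ fails the Invariant Subset Property.
\end{theorem}

\begin{proof}
Given $N,M,n_0$ and $\varepsilon$, use the assumption with $J=N+1$, $K=N+M$ and $C=\max\{1,JM/\varepsilon\}$. Conditions (1), (2) and (3) give respectively the first half of (a), (b) and (c). For $i\le M$, conditions (3) and (2) also give
\[
p_{N+1}(w_i)\ge p_N(w_{i+M})\ge\dots\ge p_1(w_{i+NM})\ge1/\varepsilon .
\]
So $(w_i)$ is an $(N,M,\varepsilon)$-ladder, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Power series spaces}

Let $0\le\alpha_n\nearrow\infty$, let $\rho\in\mathbb R\cup\{\infty\}$ and let $t_1<t_2<\cdots$ tend to $\rho$. The space $\Lambda_\rho(\alpha)$ consists of the scalar sequences for which all the norms $p_k(x)=\big(\sum_n|x_n|^2\exp(2t_k\alpha_n)\big)^{1/2}$ are finite. When $\sup_n(\alpha_{n+1}-\alpha_n)<\infty$, Menet showed that $\Lambda_\infty(\alpha)$ fails the Invariant Subset Property, and asked whether the same is true for finite $\rho$ \cite[Problem~1]{Menet}. Since the length of a ladder is not prescribed, Theorem~\ref{main} covers both cases.

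\begin{cor}
If $\alpha_{n+1}/\alpha_n\to1$, then $\Lambda_\rho(\alpha)$ fails the Invariant Subset Property for every $\rho\in\mathbb R\cup\{\infty\}$. This applies in particular to $s$, $H(\C)$ and $H(\mathbb D)$.
\end{cor}

\begin{proof}
Fix $N,M$ and let $\gamma=\min_{k\le M}(t_{k+1}-t_k)$. Choose real numbers $\sigma_1\ge\dots\ge\sigma_L$ with $\sigma_i-\sigma_{i+1}<\gamma/M$, the first $M$ of them in $(t_N,t_{N+1})$ and the last $M$ of them smaller than $t_1$. Put $w_i=\exp(-\sigma_i\alpha_n)e_{n+i}$, where $(e_n)$ is the canonical basis. Then
\[
\frac{\log p_k(w_i)}{\alpha_n}\longrightarrow t_k-\sigma_i\qquad(n\to\infty).
\]
Given $\varepsilon>0$, conditions (a) and (b) therefore hold for all large $n$. So does (c), since $L$ is fixed and $t_k-\sigma_{i+r}<t_{k+1}-\sigma_i$ for $k,r\le M$. Finally, $s\cong\Lambda_\infty((\log(n+1))_n)$, $H(\C)\cong\Lambda_\infty((n)_n)$ and $H(\mathbb D)\cong\Lambda_0((n)_n)$.
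\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Sec3}

For $x=\sum_nx_ne_n\in X$ and $D\in L(X)$, let
\[
q_k(x)=\sup_np_k(x_ne_n)\qquad\text{and}\qquad
\|D\|_k=\sum_{n\ge0}\frac{p_k(De_n)}{p_{k+1}(e_n)}\in[0,\infty].
\]
The maps $x\mapsto x_ne_n$ are continuous and pointwise bounded, so $q_k$ is a continuous norm by the Banach--Steinhaus theorem. The terms of the sum $\|D\|_k$ do not change when the $e_n$ are replaced by non-zero multiples. From $Dx=\sum_nx_nDe_n$ we get
\begin{equation}\label{bound}
p_k(Dx)\le\|D\|_k\,q_{k+1}(x).
\end{equation}

Let $\mathcal M$ be the set of all $T\in L(X)$ such that $\|T^r\|_k<\infty$ for all $k,r\ge1$. We give it the metric $\sum_{M\ge1}2^{-M}\min\{1,\Delta_M\}$, where
\[
\Delta_M(A,B)=\max_{1\le k,r\le M}\|A^r-B^r\|_k .
\]
We denote by $\mathcal P$ the space of polynomials \emph{without constant term}. For $P\in\mathcal P$, the map $T\mapsto P(T)$ is continuous on $\mathcal M$ with respect to each seminorm $\|\cdot\|_k$.

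\begin{lemma}[Completeness]
The metric space $\mathcal M$ is complete.
\end{lemma}

\begin{proof}
By \eqref{bound}, a Cauchy sequence $(T_i)$ is equicontinuous and pointwise Cauchy. It thus converges pointwise to some $T\in L(X)$, and by equicontinuity $T_i^r\to T^r$ pointwise for every $r$. Fatou's lemma for series gives $\|T^r-T_i^r\|_k\le\liminf_j\|T_j^r-T_i^r\|_k$. Hence $T\in\mathcal M$ and $T_i\to T$ in $\mathcal M$.
\end{proof}

A \emph{coordinate subspace} is the span $E$ of a non-empty finite set of basis vectors, and $\pi_E$ is the coordinate projection onto it. We write $E_n=\spa\{e_0,\dots,e_n\}$ and $\pi_n=\pi_{E_n}$. Let $(u_1,\dots,u_d)$ be any basis of a coordinate subspace $E$. Expanding each $e_n\in E$ in this basis, we obtain a constant $C$, depending only on $(u_i)$, such that for all $D\in L(X)$ and $k\ge1$,
\begin{equation}\label{finite}
\sum_{e_n\in E}\frac{p_k(De_n)}{p_{k+1}(e_n)}\le C\max_{i\le d}p_k(Du_i).
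\end{equation}
The \emph{shift along} $(u_1,\dots,u_d)$ is the operator $A=A\pi_E$ given by
\[
u_1\mapsto u_2\mapsto\dots\mapsto u_d\mapsto0 .
\]
We also say that $A$ is a \emph{shift on $E$}. Shifts belong to $\mathcal M$, as does every operator which vanishes on all but finitely many $e_n$.

Let $\mathcal S$ be the closure in $\mathcal M$ of the set of shifts. This is a non-empty complete metric space. We say that a \emph{typical} $T\in\mathcal S$ has a property if this property holds on a countable intersection of dense open subsets of $\mathcal S$.

If $e_n\notin E$, then by \eqref{finite} the shift along $(u_1,\dots,u_d,te_n)$ tends to $A$ as $t\to0$. Adding basis vectors one at a time, we see that for every $m$,
\begin{equation}\label{dense}
\text{the shifts on the spaces $E_n$, $n\ge m$, form a dense subset of $\mathcal S$.}
\end{equation}

\begin{lemma}[Perturbation]\label{key}
Let $A$ be a shift on $E$, and let $R\in L(X)$ satisfy $R=\pi_ER\pi_E$ and $RA=AR$. For all $N,M\ge1$ and $\varepsilon>0$, there are a shift $B$ and an integer $a\ge1$ such that
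\[
\Delta_M(A,B)<\varepsilon,\qquad\|B^a-R\|_N<\varepsilon\qquad\text{and}\qquad B^{2a}=0 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the shift along $(u_1,\dots,u_d)$. We may assume that $M\ge d$. Let $\delta,\eta\in(0,1)$. Take the first $d$ terms $v_1,\dots,v_d$ of an $(N,M,\delta)$-ladder which uses no basis vector of $E$, and put
\[
g_i=Ru_i+v_i\qquad(1\le i\le d).
\]
The $u_i$ and the $g_i$ together form a basis of the coordinate subspace $E'=E\oplus\spa\{v_1,\dots,v_d\}$. Next take an $(M,M,\eta)$-ladder $(w_1,\dots,w_L)$ which uses no basis vector of $E'$. We let $B$ be the shift along
\[
(u_1,\dots,u_d,\ w_1,\dots,w_L,\ g_1,\dots,g_d),
\]
and $a=d+L$. Then $B^au_i=g_i$, while $B^a$ vanishes on the $w_i$ and on the $g_i$. In particular, $B^{2a}=0$.

\smallskip
\emph{The power $B^a$.} The operator $D=B^a-R$ vanishes on the basis vectors outside $E'$, and
\[
Du_i=v_i,\qquad Dv_i=B^a(g_i-Ru_i)=-B^aRu_i .
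\]
By (a), $p_N(Du_i)\le\delta$. If $Ru_i=\sum_jc_{ij}u_j$, then $Dv_i=-\sum_jc_{ij}g_j$, so (a) also gives
\[
\frac{p_N(Dv_i)}{p_{N+1}(v_i)}\le\delta\sum_{j}|c_{ij}|\big(p_N(Ru_j)+1\big).
\]
Using \eqref{finite} for the basis vectors in $E$, we conclude that
\begin{equation}\label{high}
\|B^a-R\|_N\le C_1\delta,
\end{equation}
where $C_1$ depends only on $(u_i)$, $R$ and $N$.

\smallskip
\emph{The first $M$ powers.} Let $1\le k,r\le M$, and let $S$ be the shift along $(v_1,\dots,v_d)$. By (c), $\|S^r\|_k\le\delta$. The operator $D'=B^r-A^r-S^r$ acts as follows.
\begin{itemize}
\item Since $R$ commutes with $A$, we have $(A^r+S^r)g_i=RA^ru_i+S^rv_i$. This is $g_{i+r}$ if $i+r\le d$, and $0$ otherwise. Hence $D'g_i=0$.
\item The vector $D'u_i$ is $0$ if $i+r\le d$, and $w_{i+r-d}$ otherwise. As $i+r-d\le M$, condition (a) gives $p_k(D'u_i)\le\eta$.
\item If $i\le L-r$, then $D'w_i=w_{i+r}$. By (c), these indices contribute at most $\eta$ to $\|D'\|_k$.
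\item If $i>L-r$, then $D'w_i\in\{0,g_1,\dots,g_d\}$, and $p_{k+1}(w_i)\ge1/\eta$ by (b).
\end{itemize}
Moreover, $D'$ vanishes on the basis vectors outside $E'\oplus\spa\{w_1,\dots,w_L\}$. Let $C_2$ be the constant in \eqref{finite} for the basis $(u_1,\dots,u_d,g_1,\dots,g_d)$ of $E'$. Since $B^r-A^r=S^r+D'$, we obtain
\begin{equation}\label{low}
\Delta_M(A,B)\le\delta+\eta\Big(C_2+1+M\max_{i\le d}p_M(g_i)\Big).
\end{equation}

We first choose $\delta$ with $\delta<\varepsilon$ and $C_1\delta<\varepsilon$, and we fix the $v_i$. This fixes the factor of $\eta$ in \eqref{low}. We then choose $\eta$ so small that the right-hand side of \eqref{low} is less than $\varepsilon$. The lemma follows from \eqref{high} and \eqref{low}.
\end{proof}

Ladders play no further role. We first apply Lemma~\ref{key} with $R$ a polynomial in $A$.

\begin{lemma}[Orbits]\label{orbits}
For a typical $T\in\mathcal S$, we have $P(T)x\in\overline{\Orb(x,T)}$ for all $x\in X$ and $P\in\mathcal P$.
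\end{lemma}

\begin{proof}
For $P\in\mathcal P$ and $N,m\ge1$, the set
\[
U_{P,N,m}=\{T\in\mathcal S:\|T^a-P(T)\|_N<1/m\text{ for some }a\ge1\}
\]
is open. Given a shift $A$, apply Lemma~\ref{key} with $R=P(A)$. We get
\[
\|B^a-P(B)\|_N<\varepsilon+\|P(A)-P(B)\|_N,
\]
which is less than $1/m$ as soon as $M$ is large enough and $\varepsilon$ is small enough. Hence $U_{P,N,m}$ meets every neighbourhood of every shift, and is dense.

Let $T$ belong to $U_{P,N,m}$ for all $N,m$ and all $P\in\mathcal P$ with coefficients in a fixed countable dense subfield of $\K$. For such $P$ and any $x$, \eqref{bound} gives $\inf_ap_N(T^ax-P(T)x)=0$ for every $N$, that is, $P(T)x\in\overline{\Orb(x,T)}$. Approximating the coefficients extends this to every $P\in\mathcal P$.
\end{proof}

For the second application, $R$ is a coordinate projection. The condition $B^{2a}=0$ enters through the following fact: if $B$ is a shift and $y\in X$, then
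\begin{equation}\label{jordan}
B^{2a}=0\ \text{ and }\ B^ay\ne0\quad\Longrightarrow\quad B^aX\subset\{P(B)y:P\in\mathcal P\}.
\end{equation}
Indeed, let $B$ be the shift along $(f_1,\dots,f_\ell)$, and let $f_i$ be the first vector with a non-zero coefficient in the expansion of $By$. By triangularity, the vectors $By,B^2y,\dots$ span $\spa\{f_i,\dots,f_\ell\}$. The assumptions give $i+a-1\le\ell\le2a$. Thus $i\le a+1$, and this span contains $\spa\{f_{a+1},\dots,f_\ell\}=B^aX$.

\begin{lemma}[Cyclicity]\label{cyclic}
For a typical $T\in\mathcal S$, the subspace $\{P(T)x:P\in\mathcal P\}$ is dense in $X$ for every $x\ne0$.
\end{lemma}

\begin{proof}
For $N,m\ge1$ and $0\le j\le m$, let
\begin{align*}
K_{N,m}&=\{x\in X:q_{N+1}(x)\le m\text{ and }p_N(\pi_nx)\ge1\text{ for all }n\ge m\},\\
V_{N,m,j}&=\Big\{T\in\mathcal S:\inf_{P\in\mathcal P}p_N(P(T)x-e_j)<2/m\text{ for all }x\in K_{N,m}\Big\}.
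\end{align*}
We claim that the interior of $V_{N,m,j}$ is dense. By \eqref{dense}, it is enough to approximate a shift $A$ on $E_n$, where $n\ge m$. Lemma~\ref{key} with $R=\pi_n$ provides a shift $B$ on some coordinate subspace $F$, as close to $A$ as we wish, such that $B^{2a}=0$ and $\|B^a-\pi_n\|_N$ is as small as we wish. By \eqref{bound}, we can thus ensure that
\[
p_N(B^ae_j-e_j)<1/m\qquad\text{and}\qquad p_N(B^ax)\ge1/2\quad\text{for all }x\in K_{N,m}.
\]
Since $B=B\pi_F$, the projection $\pi_F$ maps $K_{N,m}$ into the compact set
\[
Y=\{y\in F:q_{N+1}(y)\le m\text{ and }p_N(B^ay)\ge1/2\}.
\]
By \eqref{jordan}, for each $y\in Y$ there is $P\in\mathcal P$ with $P(B)y=B^ae_j$. Therefore the open sets $\{y:p_N(P(B)y-e_j)<1/m\}$, $P\in\mathcal P$, cover $Y$. Let $P_1,\dots,P_h$ give a finite subcover. Every $T\in\mathcal S$ close enough to $B$ satisfies $\|P_i(T)-P_i(B)\|_N\le1/m^2$ for all $i\le h$. For such $T$ and for $x\in K_{N,m}$, it follows from \eqref{bound} that
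\[
\min_{i\le h}p_N(P_i(T)x-e_j)\le\frac1m+\min_{i\le h}p_N(P_i(B)\pi_Fx-e_j)<\frac2m .
\]
So $B$ is an interior point of $V_{N,m,j}$, and the claim is proved.

A typical $T$ thus belongs to all the sets $V_{N,m,j}$. Let $x\ne0$, and let $N$ be any index with $p_N(x)>0$. Since $\pi_nx\to x$, the vector $2x/p_N(x)$ lies in $K_{N,m}$ for all large $m$. Hence $\inf_{P\in\mathcal P}p_N(P(T)x-e_j)=0$ for every $j$. This holds for all large $N$, so the closure of $\{P(T)x:P\in\mathcal P\}$ contains every $e_j$ and is equal to $X$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Baire's theorem, some $T\in\mathcal S$ satisfies the conclusions of both Lemma~\ref{orbits} and Lemma~\ref{cyclic}. For $x\ne0$, the closed set $\overline{\Orb(x,T)}$ then contains the dense subspace $\{P(T)x:P\in\mathcal P\}$, so $x$ is hypercyclic.
\end{proof}

\section{Further remarks on the assumptions}\label{Sec4}

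In a normed algebra, a non-zero idempotent is never a limit of elements of square zero. Lemma~\ref{key} shows that $\pi_E$ is such a limit for $\|\cdot\|_N$. This is where non-normability is used: the vectors $v_i$ are small for $p_N$, which makes $B^a$ close to $R$ on $E$, and large for $p_{N+1}$, which makes their own images under $B^a$ negligible.

The assumption $p_1(e_n)>0$ implies that $X$ has a continuous norm, and the method depends on this. Estimate \eqref{bound} controls all the powers of $T\in\mathcal M$ by the same pair of seminorms, so the orbit of any vector of $\ker q_{k+1}$ would remain in $\ker p_k$. For spaces without continuous norm, we refer to \cite[Section~2]{Menet}, which is independent of the criterion discussed here, and to \cite{GP,Menet2}.

\end{document}
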